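\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\edit}{edit}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the inducibility theorem for Tur\'an graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a Tur\'an graph or, more generally, an almost balanced complete multipartite graph. Liu--Ma--Zhu~\cite{LMZ} proved that, for large $n$, an explicit Tur\'an graph is the only $n$-vertex graph with the maximum number of induced copies of $F$. This settled a conjecture of Bollob\'as--Egawa--Harris--Jin~\cite{BEHJ}.

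We give a short, elementary and self-contained proof of their theorem. We add to the density of $F$ a small cubic function of the degrees, and find the maximizer of the sum directly among $n$-vertex graphs. No limit objects, stability theorem or case distinction are needed. The same proof gives an exact version of their asymptotic theorem for $K_{k+1}$-free graphs, and a short addition recovers their perfect stability theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}
How many induced copies of a fixed graph can an $n$-vertex graph contain? For graphs $F$ and $G$, write $I(F,G)$ for the number of vertex sets of $G$ that induce a copy of $F$, and put
\[
I(F,n)\coloneqq\max_{v(G)=n} I(F,G),\qquad
i(F)\coloneqq\lim_{n\to\infty} I(F,n)\big/\tbinom{n}{v(F)} .
\]
The number $i(F)$ is the \emph{inducibility} of $F$, introduced by Pippenger--Golumbic~\cite{PG}.

Much of the work on this parameter concerns complete multipartite graphs. For such $F$, Brown--Sidorenko~\cite{BS} used the symmetrization of Zykov~\cite{Zykov} to show that some extremal graph is complete multipartite as well. The best studied examples are the \emph{Tur\'an graphs} $T_r(\ell)$, which have $\ell$ vertices in $r$ parts of sizes as equal as possible. Bollob\'as--Egawa--Harris--Jin~\cite{BEHJ} conjectured that for $F=T_r(rt)$ and large $n$ the extremal graph is unique and is a Tur\'an graph, and they proved this for $t\ge(1+o(1))\ln r$. The value of $i(T_r(\ell))$ was found by Liu--Mubayi--Reiher~\cite{LMR} for $\ell=r+1$ and by Yuster~\cite{Yuster} for $\ell\le 3r+1$. Liu--Ma--Zhu~\cite{LMZ} then settled the problem for all Tur\'an graphs. The purpose of this note is to give a simpler proof of their result.

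\subsection{Inducibility of almost balanced graphs}
Throughout, $F$ is a complete $r$-partite graph with part sizes $a_1\ge\dots\ge a_r\ge1$ and with $\ell$ vertices, where $\ell>r\ge2$. Following~\cite{LMZ}, call $F$ \emph{almost balanced} if
\begin{equation}\label{eq:ab}
\binom{a_1-a_r}{2}<a_r .
\end{equation}
All Tur\'an graphs satisfy~\eqref{eq:ab}. Write $(z)_a$ for the polynomial $z(z-1)\cdots(z-a+1)$, and let
\[
\kappa_F\coloneqq\frac{\ell!}{|\Aut(F)|}=\frac{\ell!}{a_1!\cdots a_r!\,\prod_j r_j!},
\qquad
f(t)\coloneqq\frac{(t)_r}{t^{\ell}}=\frac{(t-1)_{r-1}}{t^{\ell-1}},
\]
where $r_j$ is the number of parts of $F$ of size $j$. Let $m=m_{r,\ell}$ be the positive integer at which $f$ is largest. It is unique by Lemma~\ref{lem:f} below.

\begin{theorem}[{Liu--Ma--Zhu~\cite[Theorem~1.1]{LMZ}}]\label{thm:main}
If $F$ is almost balanced, then $i(F)=\kappa_F f(m)$. Furthermore, there is $N_F$ such that, for every $n\ge N_F$, the only $n$-vertex graph with $I(F,n)$ induced copies of $F$ is $T_m(n)$.
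\end{theorem}

The proof in~\cite{LMZ}, which is the only earlier one we know, has three stages. It first solves an optimization problem on a space of limits of complete multipartite graphs. It then verifies the hypotheses of the stability theorem of Liu--Pikhurko--Sharifzadeh--Staden~\cite{LPSS}. Finally, it balances the parts by a second-order calculation. The first two stages treat $\ell<2r$ and $\ell\ge2r$ separately, and the last two depend on numerical bounds for $m$.

We replace all three stages by one finite maximization. To the density of $F$ we add a small multiple of $\sum_v g(n-d(v))$, where $g$ is a cubic chosen so that this sum is nonnegative and vanishes on $T_m(n)$. It is then enough to show that $T_m(n)$ is the only maximizer of the new objective. This stronger statement is easier to prove, because the added term makes the relevant inequalities strict. Its convexity forces every maximizer to be complete multipartite. It also outweighs the lower-order terms in the count of $F$, so that two parts whose sizes differ by at least two can always be merged or rebalanced with a gain. Only Tur\'an graphs are then left to compare.

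Several ingredients come from earlier work. The symmetrization inequality for $I(F,G)$ is from~\cite{BS}. Comparing two parts with both their merged and their balanced versions is the approach of~\cite[Section~3]{LMZ} to the limit problem; see also~\cite{Yuster}. The idea of adding a small nonnegative term appears in~\cite[Claim~3.4]{LMZ}, where a different term is used in the limit problem for $\ell<2r$, together with the product of the two part sizes as a variable. What is new here is the choice of the term and its use on finite graphs, combined with the monotone quotient of Lemma~\ref{lem:mono}.

\subsection{Inducibility in $K_{k+1}$-free graphs}
Define $I_{k+1}(F,n)$ and $i_{k+1}(F)$ as above, with the maximum restricted to $K_{k+1}$-free graphs. Answering a question of Yuster~\cite{Yuster}, Liu--Ma--Zhu~\cite[Theorem~1.3]{LMZ} determined $i_{k+1}(F)$ for almost balanced $F$. Our proof also identifies the extremal graph.

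\begin{theorem}\label{thm:free}
Let $F$ be almost balanced, let $k\ge r$, and put $q\coloneqq\min\{k,m\}$. For all $n\ge N_F$, the only $K_{k+1}$-free $n$-vertex graph with $I_{k+1}(F,n)$ induced copies of $F$ is $T_q(n)$. In particular, $i_{k+1}(F)=\kappa_Ff(q)$.
\end{theorem}

\subsection{Perfect stability}
Let $\edit(G,H)$ be the least number of adjacencies that must be changed in $G$ to obtain a copy of $H$. The next theorem says that the inducibility problem for $F$ is \emph{perfectly stable} in the sense of~\cite{LPSS}. We do not need it for Theorem~\ref{thm:main}, but our method proves it quickly.

\begin{theorem}[{Liu--Ma--Zhu~\cite[Theorem~1.5]{LMZ}}]\label{thm:stable}
For every almost balanced $F$ there is a constant $C$ with the following property. If $G$ has $n\ge C$ vertices, then some complete multipartite graph $H$ on $n$ vertices satisfies
\[
\edit(G,H)\big/\tbinom n2\le C\,\bigl(I(F,n)-I(F,G)\bigr)\big/\tbinom n\ell .
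\]
\end{theorem}

\textbf{Organization}: Section~\ref{sec:prelim} contains two elementary lemmas. Theorems~\ref{thm:main} and~\ref{thm:free} are proved together in Section~\ref{sec:exact}. Section~\ref{sec:stable} proves Theorem~\ref{thm:stable}, and Section~\ref{sec:remarks} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}
Constants implied by $O(\cdot)$ depend only on $F$. For an $n$-vertex graph $G$, let
\[
p(G)\coloneqq|\Aut(F)|\cdot I(F,G)/n^{\ell},
\]
so that $n^\ell p(G)$ counts the induced embeddings of $F$ into $G$. If $G$ is complete multipartite with part sizes $n_1,\dots,n_t$, these are the injections that send the parts of $F$ into distinct parts of $G$. Hence
\begin{equation}\label{eq:count}
p(G)=n^{-\ell}\sum_{i_1,\dots,i_r\text{ distinct}}(n_{i_1})_{a_1}\cdots(n_{i_r})_{a_r}.
\end{equation}

The first lemma is~\cite[Lemma~3.2]{LMZ}. We include its proof for completeness.

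\begin{lemma}\label{lem:f}
There is an integer $m\ge r$ such that
\[
0=f(1)=\dots=f(r-1)<f(r)<\dots<f(m)\quad\text{and}\quad f(m)>f(m+1)>\cdots .
\]
\end{lemma}
\begin{proof}
For real $t\ge r$, the quantity $tf'(t)/f(t)=\sum_{i=0}^{r-1}\frac{t}{t-i}-\ell$ is decreasing and tends to $r-\ell<0$. So on $[r,\infty)$ the function $f$ increases up to some point (possibly $r$) and decreases afterwards. A tie $f(t)=f(t+1)$ at an integer $t\ge r$ would give $t^\ell=(t+1-r)(t+1)^{\ell-1}$. This is impossible, since $t+1$ does not divide $t^\ell$.
\end{proof}

Fix $s\in(0,1]$. On the line $x+y=s$, a symmetric polynomial $W(x,y)$ is a polynomial in $u=xy$. So there is a unique polynomial $W^*(u)$ such that
\begin{equation}\label{eq:star}
W(x,y)=W(s,0)+xy\cdot W^*(xy)\qquad\text{whenever } x+y=s .
\end{equation}
The map $W\mapsto W^*$ is linear and sends constants to $0$. For example,
\begin{equation}\label{eq:examples}
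(xy)^*=1,\qquad (x^2+y^2)^*=-2,\qquad (x^4+y^4)^*=2u-4s^2 .
\end{equation}
As $(x,y)$ moves from $(s,0)$ to $(s/2,s/2)$, the product $u$ increases from $0$ to $s^2/4$.

\begin{fact}\label{fact:error}
If $W$ has degree at most $\ell$ and its coefficients are $O(1/n)$, then $(W^*)'(u)=O(1/n)$, uniformly in $s\in(0,1]$ and $u\in[0,s^2/4]$.
\end{fact}
Indeed, $W$ is a combination, with coefficients $O(1/n)$, of the finitely many polynomials $x^iy^j+x^jy^i$ with $i+j\le\ell$, and each $(x^iy^j+x^jy^i)^*$ is a fixed polynomial in $s$ and $u$.

The second lemma is a monotone form of two inequalities from the proof of~\cite[Proposition~3.7]{LMZ}. Part~\ref{it:two} goes back to~\cite[Theorem~3]{BS}.

\begin{lemma}\label{lem:mono}
Let $a,b$ be positive integers. Then $W^*$ is nondecreasing on $[0,s^2/4]$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item\label{it:one} $W=x^a+y^a$.
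\item\label{it:two} $W=x^ay^b+x^by^a$, where $(a-b)^2\le a+b-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By homogeneity we may assume that $x+y=s=1$, and by continuity that $x\ge y>0$.

\ref{it:one} We have
\[
1-x^a-y^a=x(1-x^{a-1})+y(1-y^{a-1})=xy\sum_{j=0}^{a-2}(x^j+y^j),
\]
so $W^*(xy)=-\sum_{j=0}^{a-2}(x^j+y^j)$. By convexity, no term $x^j+y^j$ increases as $x$ and $y$ approach $1/2$.

\ref{it:two} Put $d\coloneqq|a-b|$, and write $x=e^{\theta}/(2\cosh\theta)$ and $y=e^{-\theta}/(2\cosh\theta)$ with $\theta\ge0$. Then $xy$ is decreasing in $\theta$, and
\[
W^*(xy)=x^{a-1}y^{b-1}+x^{b-1}y^{a-1}=\frac{2\cosh(d\theta)}{(2\cosh\theta)^{a+b-2}} .
\]
Since $\tanh$ is subadditive on $[0,\infty)$, the logarithmic derivative of the right-hand side in $\theta$ is
\[
d\tanh(d\theta)-(a+b-2)\tanh\theta\le\bigl(d^2-(a+b-2)\bigr)\tanh\theta\le0 . \qedhere
\]
\end{proof}

If $F$ is almost balanced, then part~\ref{it:two} applies to any two of its part sizes. Indeed, for $i<j$ and $d=a_i-a_j$, condition~\eqref{eq:ab} gives $\binom d2\le a_r-1\le a_j-1$, which rearranges to
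\begin{equation}\label{eq:pairs}
(a_i-a_j)^2\le a_i+a_j-2 .
\end{equation}

\section{Exact results and uniqueness}\label{sec:exact}
Fix an almost balanced $F$ and $k\in\{r,r+1,\dots\}\cup\{\infty\}$, and put $q\coloneqq\min\{k,m\}\ge2$. Call an $n$-vertex graph \emph{admissible} if it has no clique with more than $k$ vertices. The choice $k=\infty$ corresponds to Theorem~\ref{thm:main}. Let $\eps\coloneqq\frac16\min_{r\le t\le m+1}|f(t)-f(t-1)|$, where $t$ runs over integers. By Lemma~\ref{lem:f}, we have $\eps>0$ and
\begin{equation}\label{eq:gap}
f(t)\le f(q)-6\eps\qquad\text{for all positive integers } t\le k \text{ with } t\ne q .
\end{equation}

Let $n$ be large in terms of $F$, and put $T\coloneqq T_q(n)$ and $c\coloneqq\lfloor n/q\rfloor$. Define
\[
g(z)\coloneqq(z-c)(z-c-1)(z+2c+1).
\]
The roots of $g$ sum to zero, so $g(z)$ equals $z^3$ plus an affine function of $z$. Also, $0\le g(z)\le3n^3$ for every integer $z\in[1,n]$. For an $n$-vertex graph $G$, let
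\[
R(G)\coloneqq\frac1{n^4}\sum_{v\in V(G)}g\bigl(n-d_G(v)\bigr)
\qquad\text{and}\qquad
\Lambda(G)\coloneqq p(G)+\eps R(G).
\]
In a complete multipartite graph, $n-d(v)$ is the size of the part containing $v$. In $T$ this size is $c$ or $c+1$. Therefore
\begin{equation}\label{eq:R}
0\le R(G)\le3\qquad\text{and}\qquad R(T)=0 .
\end{equation}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:free}]
Let $G$ be any admissible graph that maximizes $\Lambda$. We show that $G\cong T$.

\begin{claim}\label{cl:partite}
The graph $G$ is complete multipartite.
\end{claim}
\begin{proof}
Otherwise there are nonadjacent vertices $v,w$ with $N(v)\ne N(w)$. Obtain $G_v$ from $G$ by changing the neighborhood of $w$ to $N(v)$, and $G_w$ by changing the neighborhood of $v$ to $N(w)$. Both graphs are admissible, because no clique contains both $v$ and $w$.

Suppose that $G$ has $I_v$ induced copies of $F$ containing $v$ but not $w$, and $I_w$ containing $w$ but not $v$. The number of copies containing exactly one of $v,w$ is then $2I_v$ in $G_v$ and $2I_w$ in $G_w$. Copies containing neither vertex are unaffected. In a copy in $G$ containing both, $v$ and $w$ lie in the same part and so have the same neighbors within the copy. Such a copy survives in both $G_v$ and $G_w$. Hence
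\[
p(G_v)+p(G_w)\ge2p(G).
\]

Now consider $n^4\bigl(R(G_v)+R(G_w)-2R(G)\bigr)$. The vertices $v,w$ both have degree $d_G(v)$ in $G_v$ and $d_G(w)$ in $G_w$, so together they contribute $0$. Any other vertex adjacent to both or to neither of them also contributes $0$. A vertex of degree $n-z$ adjacent to exactly one of them gains a neighbor in one of $G_v,G_w$ and loses a neighbor in the other. It contributes
\[
g(z-1)+g(z+1)-2g(z)=6z>0 .
\]
Such a vertex exists, so $\Lambda(G_v)+\Lambda(G_w)>2\Lambda(G)$. This contradicts the choice of $G$.
\end{proof}

\begin{claim}\label{cl:balanced}
The sizes of any two parts of $G$ differ by at most one.
\end{claim}
\begin{proof}
Suppose that two parts have sizes $n_1\ge n_2+2$, where $n_2\ge1$. Let $U$ be their union, and let $s\coloneqq|U|/n$. For nonnegative multiples $x,y$ of $1/n$ with $x+y=s$, let $G_{x,y}$ be the complete multipartite graph obtained from $G$ by dividing $U$ into parts of sizes $xn$ and $yn$ instead. It has no more nonempty parts than $G$, so it is admissible.

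Put $h_i(x)\coloneqq n^{-a_i}(xn)_{a_i}=x(x-\frac1n)\cdots(x-\frac{a_i-1}n)$. Group the terms of~\eqref{eq:count} according to which parts of $F$ are sent into $U$. This shows that $p(G_{x,y})=W(x,y)$, where
\[
W(x,y)\coloneqq A_0+\sum_{i=1}^rA_i\bigl(h_i(x)+h_i(y)\bigr)+\sum_{i<j}B_{ij}\bigl(h_i(x)h_j(y)+h_j(x)h_i(y)\bigr).
\]
Here $n^\ell A_0$, $n^{\ell-a_i}A_i$ and $n^{\ell-a_i-a_j}B_{ij}$ count the induced embeddings into $G-U$ of $F$, of $F$ without its $i$th part, and of $F$ without its $i$th and $j$th parts, respectively. (A graph with no vertices has one embedding.) Thus $A_0$, $A_i$ and $B_{ij}$ lie in $[0,1]$ and do not depend on $x,y$.

The degrees of the vertices outside $U$ do not depend on $x,y$ either. Since $g(z)-z^3$ is affine and $x+y$ is fixed, there are constants $\alpha,\beta$ such that
\[
R(G_{x,y})=Z(x,y)\coloneqq x^4+y^4+\alpha(x^2+y^2)+\beta .
\]
Let $W_0$ be the polynomial obtained from $W$ by replacing each $h_i(x)$ with $x^{a_i}$ and each $h_i(y)$ with $y^{a_i}$. By~\eqref{eq:star},
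\begin{equation}\label{eq:Q}
\Lambda(G_{x,y})=\Lambda(G_{s,0})+xy\cdot Q(xy),\qquad\text{where}\quad Q\coloneqq W_0^*+(W-W_0)^*+\eps Z^* .
\end{equation}
We differentiate the three terms of $Q$ on $[0,s^2/4]$. The first has nonnegative derivative, by Lemma~\ref{lem:mono} and~\eqref{eq:pairs}. The second has derivative $O(1/n)$ by Fact~\ref{fact:error}, because $W-W_0$ is symmetric of degree at most $\ell$ and has coefficients $O(1/n)$. The third has derivative $2\eps$, by~\eqref{eq:examples}. As $n$ is large, $Q$ is strictly increasing on $[0,s^2/4]$.

For $G$ itself, the product $xy$ equals $u_0\coloneqq n_1n_2/n^2>0$. Since $\Lambda(G)\ge\Lambda(G_{s,0})$, equation~\eqref{eq:Q} gives $Q(u_0)\ge0$. Moving one vertex from the larger part to the smaller raises the product to $u_1\coloneqq(n_1-1)(n_2+1)/n^2>u_0$. Then
\[
u_1Q(u_1)>u_1Q(u_0)\ge u_0Q(u_0).
\]
By~\eqref{eq:Q}, this move increases $\Lambda$, a contradiction.
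\end{proof}

So $G\cong T_t(n)$ for some $t\le\min\{k,n\}$.

\begin{claim}\label{cl:number}
We have $t=q$.
\end{claim}
\begin{proof}
By~\eqref{eq:count} and~\eqref{eq:R}, we have $\Lambda(T)=p(T)=f(q)+O(1/n)$. Using~\eqref{eq:count} again, together with $t\le n$ and $tf(t)\le t^{r+1-\ell}\le1$, we get
\[
p(G)\le(t)_r\Bigl(\frac1t+\frac1n\Bigr)^{\ell}=f(t)\Bigl(1+\frac tn\Bigr)^{\ell}\le f(t)\Bigl(1+\frac{2^\ell t}{n}\Bigr)\le f(t)+\frac{2^\ell}{n}.
\]
If $t\ne q$, then~\eqref{eq:gap} and~\eqref{eq:R} give $\Lambda(G)\le f(q)-6\eps+2^\ell/n+3\eps<\Lambda(T)$, a contradiction.
\end{proof}

Thus $T$ is the only admissible maximizer of $\Lambda$. By~\eqref{eq:R}, every admissible graph $H\not\cong T$ satisfies
\[
p(H)\le\Lambda(H)<\Lambda(T)=p(T),
\]
that is, $I(F,H)<I(F,T)$. Finally, $I(F,T)/\binom n\ell=\kappa_F\,p(T)\,n^\ell/(n)_\ell$ tends to $\kappa_Ff(q)$ as $n\to\infty$. This proves both theorems.
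\end{proof}

\section{Perfect stability}\label{sec:stable}
We keep the notation of Section~\ref{sec:exact} with $k=\infty$, so that $q=m$.

\subsection{Preparations}
For an $n$-vertex graph $G$, let $\tau(G)$ be the number of vertex triples that span exactly one edge. Put $M(v)\coloneqq V(G)\setminus N(v)$, so that $v\in M(v)$ and $|M(v)|=n-d(v)$. Define
\[
L(G)\coloneqq\tau(G)+\sum_{v\in V(G)}\bigl(|M(v)|-c\bigr)\bigl(|M(v)|-c-1\bigr).
\]
Every summand is nonnegative, $L(G)\le2n^3$, and $L(T)=0$.

Let $e(G)$ and $k_3(G)$ be the numbers of edges and triangles in $G$. For an edge $vw$ we have $d(v)+d(w)-n=|N(v)\cap N(w)|-|M(v)\cap M(w)|$. Summing over all edges gives the Goodman-type identity $\sum_vd(v)^2-n\,e(G)=3k_3(G)-\tau(G)$ (cf.~\cite{Goodman}). Since $\sum_vd(v)=2e(G)$, it follows that
\begin{equation}\label{eq:L}
L(G)=3k_3(G)+\gamma\,e(G)+\delta,
\end{equation}
where $\gamma$ and $\delta$ depend only on $n$ and $c$.

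The next lemma shows that $L$ controls the edit distance. Its proof uses the min-hash sampling of Broder~\cite{Broder}, and charges errors to triples as in Ailon--Charikar--Newman~\cite{ACN}.

\begin{lemma}\label{lem:edit}
If $G$ has $n\ge6m$ vertices, then $\edit(G,H)\le12m^2L(G)/n$ for some complete multipartite graph $H$.
\end{lemma}
\begin{proof}
Order $V(G)$ uniformly at random, and let $\pi(v)$ be the first vertex of $M(v)$. Let $H$ be the complete multipartite graph whose parts are the nonempty fibers of $\pi$.

Fix distinct $v,w$, and let $z$ be the first vertex of $M(v)\cup M(w)$. Then $\pi(v)=\pi(w)$ if and only if $z\in M(v)\cap M(w)$. So $G$ and $H$ can disagree on $vw$ in only two ways: $vw\in E(G)$ and $z$ lies in both sets, or $vw\notin E(G)$ and $z$ lies in exactly one. In either case $z\notin\{v,w\}$, and $\{v,w,z\}$ spans exactly one edge of $G$. Hence the probability of disagreement is at most $\tau_{vw}/|M(v)|$, where $\tau_{vw}$ counts the one-edge triples containing $v$ and $w$.

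Call $v$ \emph{small} if $|M(v)|<n/(2m)$. The numbers $\tau_{vw}$ sum to $3\tau(G)$, so the expected number of disagreements on pairs with no small vertex is at most $6mL(G)/n$. A small vertex has $c-|M(v)|\ge n/(3m)$, and so contributes at least $n^2/(9m^2)$ to $L(G)$. Thus at most $9m^2L(G)/n$ pairs contain a small vertex. Since $6m+9m^2\le12m^2$, some ordering gives the required graph $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}
We add $L$ to the objective. This is possible because clique counts of either sign are compatible with symmetrization, as was observed in~\cite{Bollobas,ST}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:stable}]
Let $n$ be large. We check that the three claims of Section~\ref{sec:exact} also hold for a maximizer of $\Lambda+\eps L/n^3$.
\begin{itemize}
\item In Claim~\ref{cl:partite}, no edge or triangle contains both $v$ and $w$. So $L(G_v)+L(G_w)=2L(G)$ by~\eqref{eq:L}, and the strict inequality is unaffected.
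\item In Claim~\ref{cl:balanced}, we have $e(G_{x,y})=n^2xy$ and $k_3(G_{x,y})=(1-s)n^3xy$, up to additive terms independent of $x,y$. By~\eqref{eq:L}, the polynomial $Q$ changes by a constant, so it is still strictly increasing.
\item In Claim~\ref{cl:number}, the added terms now total at most $5\eps$ in place of $3\eps$. They still vanish on $T$, so the gap $6\eps$ in~\eqref{eq:gap} suffices.
\end{itemize}
Hence $T$ maximizes $\Lambda+\eps L/n^3$. Since $R\ge0$ and $R(T)=L(T)=0$, every $n$-vertex graph $G$ satisfies
\[
\frac{\eps L(G)}{n^3}\le p(T)-p(G)=\frac{|\Aut(F)|}{n^\ell}\bigl(I(F,n)-I(F,G)\bigr)\le\frac{I(F,n)-I(F,G)}{\binom n\ell}.
\]
By Lemma~\ref{lem:edit} and $n^2\le4\binom n2$, the theorem holds for any sufficiently large $C\ge48m^2/\eps$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The continuous problem behind $i(F)$ is to maximize $\sum x_{i_1}^{a_1}\cdots x_{i_r}^{a_r}$, summed over distinct indices, among probability vectors. It also arises in statistics, where it is known as pattern maximum likelihood. In that setting, Orlitsky--Santhanam--Viswanathan--Zhang~\cite[Theorem~14]{OSVZ} stated, with a proof outline, that the maximizer is uniform when $a_1=\dots=a_r$.

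Our proof uses~\eqref{eq:ab} only through~\eqref{eq:pairs}. It needs $n$ to be large only so that the $O(1/n)$ terms in Claims~\ref{cl:balanced} and~\ref{cl:number} are smaller than $\eps$, and therefore $N_F$ is effectively computable. Some lower bound on $n$ is necessary: for $n=\ell$ the only extremal graph is $F$ itself, and $K_{4,2}$ is almost balanced without being a Tur\'an graph. On the other hand, when all parts of $F$ have the same size, some Tur\'an graph is extremal for every $n\ge\ell$ by~\cite[Theorem~5.6]{LMZ}. This suggests the following question.

\begin{problem}
Let $F$ be a Tur\'an graph on $\ell$ vertices. Is $I(F,n)$ attained by a Tur\'an graph for every $n\ge\ell$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACN}
N.~Ailon, M.~Charikar, and A.~Newman.
\newblock Aggregating inconsistent information: ranking and clustering.
\newblock {\em J. ACM}, 55(5):Article 23, 2008.

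\bibitem{Bollobas}
B.~Bollob\'as.
\newblock On complete subgraphs of different orders.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 79(1):19--24, 1976.

\bibitem{BEHJ}
B.~Bollob\'as, Y.~Egawa, A.~Harris, and G.~Jin.
\newblock The maximal number of induced $r$-partite subgraphs.
\newblock {\em Graphs Combin.}, 11(1):1--19, 1995.

\bibitem{Broder}
A.~Z. Broder.
\newblock On the resemblance and containment of documents.
\newblock In {\em Compression and Complexity of Sequences 1997}, pages 21--29. IEEE, 1997.

\bibitem{BS}
J.~I. Brown and A.~Sidorenko.
\newblock The inducibility of complete bipartite graphs.
\newblock {\em J. Graph Theory}, 18(6):629--645, 1994.

\bibitem{Goodman}
A.~W. Goodman.
\newblock On sets of acquaintances and strangers at any party.
\newblock {\em Amer. Math. Monthly}, 66:778--783, 1959.

\bibitem{LPSS}
H.~Liu, O.~Pikhurko, M.~Sharifzadeh, and K.~Staden.
\newblock Stability from graph symmetrisation arguments with applications to inducibility.
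\newblock {\em J. Lond. Math. Soc. (2)}, 108(3):1121--1162, 2023.

\bibitem{LMZ}
X.~Liu, J.~Ma, and T.~Zhu.
\newblock The inducibility of Tur\'an graphs.
\newblock arXiv:2601.10548, 2026.

\bibitem{LMR}
X.~Liu, D.~Mubayi, and C.~Reiher.
\newblock The feasible region of induced graphs.
\newblock {\em J. Combin. Theory Ser. B}, 158:105--135, 2023.

\bibitem{OSVZ}
A.~Orlitsky, N.~P. Santhanam, K.~Viswanathan, and J.~Zhang.
\newblock On modeling profiles instead of values.
\newblock In {\em Proc. 20th Conference on Uncertainty in Artificial Intelligence}, 2004. arXiv:1207.4175.

\bibitem{PG}
N.~Pippenger and M.~C. Golumbic.
\newblock The inducibility of graphs.
\newblock {\em J. Combin. Theory Ser. B}, 19(3):189--203, 1975.

\bibitem{ST}
R.~H. Schelp and A.~Thomason.
\newblock A remark on the number of complete and empty subgraphs.
\newblock {\em Combin. Probab. Comput.}, 7(2):217--219, 1998.

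\bibitem{Yuster}
R.~Yuster.
\newblock Inducibility in $H$-free graphs and inducibility of Tur\'an graphs.
\newblock {\em J. Combin. Theory Ser. B}, 178:1--26, 2026.

\bibitem{Zykov}
A.~A. Zykov.
\newblock On some properties of linear complexes.
\newblock {\em Mat. Sbornik N.S.}, 24/66:163--188, 1949.

\end{thebibliography}
\end{document}
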